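\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\1}{\boldsymbol 1}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\cen}{centre}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[A threefold independence law for continued fractions]
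{A threefold independence law for\\ continued fractions with a fixed denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continued fraction of $a/N$, where $N$ is given and $a$ is a
random reduced residue. As $N\to\infty$, the central digits, the block of
digits before them and the block after them become jointly independent,
uniformly over all events in the two blocks. For prime $N$ the gaps between
the three parts may grow arbitrarily slowly. We deduce that the digit sum is
asymptotically independent of the lattice $y\equiv ax \bmod N$. The proof
rests on the rigidity of joinings of homogeneous actions.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

For $N\ge3$ let $\U_N$ be the set of integers $0<a<N$ coprime to $N$, with
uniform probability $\Pb_N$ and expectation $\E_N$. The inverse of $a$ modulo
$N$ is denoted by $\bar a\in\U_N$. Each $a\in\U_N$ determines an expansion
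\[
\frac aN=[a_1,\dots,a_\ell]:=\cfrac{1}{a_1+\cfrac{1}{a_2+\dots+\cfrac1{a_\ell}}}\,,
\qquad a_\ell\ge2 .
\]
The denominator of $[b_1,\dots,b_k]$ is called the \emph{continuant} of the
word $(b_1,\dots,b_k)$. We write $q_k$ for the continuant of
$(a_1,\dots,a_k)$, and we put $S_k:=a_1+\dots+a_k$ and $S(a/N):=S_\ell$. The
symbols $a_k$, $q_k$ and $S_k$ are also used for irrational $x\in(0,1)$.

For a random real number the digit sums are well understood. By work of
L\'evy, Heinrich \cite{Hei} and Hensley \cite{Hen}, we have the convergence
in distribution
\begin{equation}\label{eq:stable}
\frac{S_n-n\log_2n}{n}\Longrightarrow \boldsymbol Z_0 ,
\end{equation}
where $\boldsymbol Z_0$ is stable of index $1$. Kesseb\"ohmer and Slassi
\cite{KS} studied $X_n:=\max\{S_k:S_k\le n\}$ and proved that
$\log(n-X_n)/\log n$ is asymptotically uniform on $[0,1]$. Both limits are the
same for all absolutely continuous initial distributions. In other words,
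these statistics are asymptotically independent of any fixed set of digits.

For rationals, Gaussian and stable laws were first obtained on average over
the denominator \cite{BV,BD}. For a single denominator, laws of large numbers
and concentration estimates are given in \cite{DS,ABH}. Very recently Kim and
Lee \cite{KL} proved the central limit theorem for $\ell$ with a single
denominator, and \cite{Cau} treats Dedekind sums. The argument of \cite{KL}
cuts the expansion where $q_k$ passes $\sqrt N$. The digits well before the
cut depend on the approximate position of $a/N$, and those well after it
depend on the approximate position of $\bar a/N$. These two positions are
decorrelated by expansion in $\SL_2(\Z/N\Z)$, an idea which goes back to
Moshchevitin, Murphy and Shkredov \cite{MMS}. The digits near the cut belong
to neither part and are discarded. They are also the main difficulty in
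Shkredov's work on Zaremba's conjecture \cite{Sh2}.

These central digits are encoded by the lattice
\[
\Lambda_a:=N^{-1/2}\{(x,y)\in\Z^2: y\equiv ax \bmod N\}\in
\X:=\SL_2(\Z)\backslash\SL_2(\R),
\]
which equidistributes with respect to the Haar probability measure $m$.
Einsiedler, Luethi and Shah \cite{ELS} proved that
$(a/N,\bar a/N,\Lambda_a)$ equidistributes jointly when $N$ is coprime to two
fixed primes. This concerns a bounded number of digits at each end. For prime
$N$, Fouvry, Kowalski and Michel \cite{FKM} obtained power savings for Hecke
orbits twisted by trace functions. Through Fourier expansion such estimates
resolve $a/N$ and $\bar a/N$ to within a small negative power of $N$.

In this paper we show that the centre is independent of \emph{both entire
ends simultaneously}. For $R<\sqrt N$ let $\head_R(a/N)$ and $\tail_R(a/N)$
be the longest initial block and the longest final block of digits whose
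continuant is at most $R$. Let $k_0$ be the first index with
$q_{k_0}>\sqrt N$, and put
\[
\cen(a/N):=\Bigl([a_{k_0+1},\dots,a_\ell],\ [a_{k_0},\dots,a_1],\
\log\frac{q_{k_0}}{\sqrt N}\Bigr).
\]
Its limit distribution is the probability measure
\[
d\rho:=\frac{12}{\pi^2}\,\frac{d\xi\,d\zeta\,d\tau}{(1+\xi\zeta)^2}
\quad\text{on}\quad
\Omega:=\{(\xi,\zeta,\tau):0<\xi,\zeta<1,\ 0<\tau<-\log\zeta\}.
\]
The corresponding renewal theorem for real numbers is due to Sinai and
Ulcigrai \cite{SU}. Our main results are the following.

\begin{itemize}
\item \textbf{Threefold Independence Law:} Suppose either that $N\to\infty$
through the primes and $R=o(\sqrt N)$, or that $N\to\infty$ through all
integers and $R\le N^{1/2-\varepsilon}$ for a fixed $\varepsilon>0$. Let
$C\subset\Omega$ be a Borel set with $\rho(\partial C)=0$. Then, uniformly
over all sets of words $\mathcal A$ and $\mathcal B$,
\begin{multline*}
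\qquad\Pb_N(\head_R\in\mathcal A,\ \cen\in C,\ \tail_R\in\mathcal B)\\
=\Pb_N(\head_R\in\mathcal A)\,\rho(C)\,\Pb_N(\tail_R\in\mathcal B)+o(1).
\end{multline*}
\item \textbf{Joint Stable Law:} As $N\to\infty$ through all integers,
\[
\biggl(\frac{S(a/N)}{\log N}-\frac{12}{\pi^2}\log\log N,\ \Lambda_a\biggr)
\Longrightarrow(\boldsymbol Z,\boldsymbol\Lambda),
\]
where $\boldsymbol Z$ is stable of index $1$, $\boldsymbol\Lambda$ has
distribution $m$, and the two are independent.
\end{itemize}

Both laws follow from the trilinear estimate in Theorem \ref{thm:main}, whose
hypothesis is best possible for primes (Remark \ref{rem:sharp}). For prime $N$
the first law leaves out only $O(\log(\sqrt N/R))$ digits, and this number
may grow as slowly as we please. It cannot be proved for one head and one tail
at a time, since for $R$ much larger than $N^{1/4}$ there are more pairs of
words than numerators. In the second law the first marginal needs only the
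decorrelation of the two ends. The point is the independence, which is a
counterpart at the centre of the strong distributional convergence in
\cite{KS}. Our method gives no rate of convergence, and it does not give a
local limit theorem.

Section \ref{sec:join} contains the ergodic theory. There we show that, for
two homogeneous actions, pairwise independence from two arbitrary systems
forces joint independence. In Section \ref{sec:cf} we check that the head, the
centre and the tail are independent in pairs. We then use symmetries of
$\U_N$ to realise them as coordinates of a joining. The multiplicative
symmetry is the one used in \cite{ELS}. Here it acts on the sequence spaces
generated by the test functions, rather than on the circle. This is what
allows the test functions to depend on $N$ at all scales.

\section{Joinings}\label{sec:join}

We first recall a general fact about pairwise independent joinings. We then
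state two rigidity theorems and apply them to the actions that we need.

\subsection{Preliminaries}

All spaces are standard Borel, and $\mathsf H$ is a countable abelian group
acting measurably on them and diagonally on products. A probability measure
on a product is \emph{pairwise independent} if any two coordinates are
independent under it.

\begin{defn}
A measure preserving action of $\mathsf H$ on a probability space $(Y,m)$ is
\emph{pairwise determined} if $m^{\otimes4}$ is the only invariant, pairwise
independent probability measure on $Y^4$ all of whose marginals equal $m$.
\end{defn}

This is the fourfold case of a notion of del Junco and Rudolph \cite{dJR}. The
next proposition is not new; the argument is familiar from Ryzhikov's work on
multiple mixing (cf.\ \cite{Ry}). We include the short proof.

\begin{prop}\label{prop:three}
Let $(Y,m)$ be pairwise determined and let $Z_1,Z_2$ be arbitrary
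$\mathsf H$-spaces. Then every invariant, pairwise independent probability
measure $\nu$ on $Y\times Z_1\times Z_2$ with first marginal $m$ is the
product of its marginals.
\end{prop}

\begin{proof}
Let $\nu_1,\nu_2$ be the other two marginals. Disintegrate $\nu$ over its
projection $\nu_1\otimes\nu_2$ into measures $\nu_{z,w}$ on $Y$. This family
is equivariant almost everywhere. Pairwise independence gives
\begin{equation}\label{eq:marg}
\int\nu_{z,w}\,d\nu_2(w)=m\ \text{ for a.e. }z,\qquad
\int\nu_{z,w}\,d\nu_1(z)=m\ \text{ for a.e. }w .
\end{equation}
The measure
\[
\lambda:=\int\nu_{z,w}\otimes\nu_{z',w}\otimes\nu_{z,w'}\otimes\nu_{z',w'}\;
d\nu_1(z)\,d\nu_1(z')\,d\nu_2(w)\,d\nu_2(w')
\]
is invariant. Any two of the four factors share at most one variable, so by
\eqref{eq:marg} all two-dimensional marginals of $\lambda$ equal $m\otimes m$.
Hence $\lambda=m^{\otimes4}$.

Let $\Phi$ be bounded and real with $m(\Phi)=0$, and put
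$k(z,w):=\nu_{z,w}(\Phi)$. Then
\[
\iint\Bigl(\int k(z,w)k(z',w)\,d\nu_2(w)\Bigr)^2d\nu_1(z)\,d\nu_1(z')
=\lambda(\Phi^{\otimes4})=0 .
\]
So the integral operator $T$ with kernel $k$ satisfies $TT^*=0$, and $k=0$
almost everywhere. It follows that $\nu_{z,w}=m$ almost everywhere.
\end{proof}

\subsection{Rigidity}\label{sub:rigid}

Put
\[
u(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
t(b):=\begin{pmatrix}b^{-1}&0\\0&b\end{pmatrix},\qquad\text{so that}\quad
t(b)^{-1}u(x)t(b)=u(b^2x).
\]
For a finite non-empty set $\cS$ of primes let
\[
G:=\SL_2(\R)\times\prod_{p\in\cS}\SL_2(\Q_p),\qquad
\Gamma:=\SL_2\bigl(\Z[1/p:p\in\cS]\bigr),\qquad Y_\cS:=\Gamma\backslash G,
\]
with $\Gamma$ embedded diagonally. We denote the Haar probability measure of
every homogeneous space by $m$.

For an integer $Q$ composed of primes of $\cS$, let $K(Q)$ be the principal
congruence subgroup of level $Q$ in $\prod_{p\in\cS}\SL_2(\Z_p)$. Strong
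approximation identifies $Y_\cS/K(Q)$ with $\Gamma(Q)\backslash\SL_2(\R)$. For
$Q=1$ this gives a projection $\pr:Y_\cS\to\X$. The functions invariant under
some $K(Q)$ are uniformly dense in $C_c(Y_\cS)$. By strong approximation and
the Howe--Moore theorem the action of $G$ is mixing, so every unbounded
subgroup acts ergodically on $Y_\cS\times Y_\cS$.

We use the following special cases of two rigidity theorems. The first is due
to Einsiedler and Lindenstrauss \cite[Theorem 1.4 and Corollary 1.5]{EL}, and
the second to Ratner \cite{Ra} and Margulis and Tomanov \cite{MT}.

\begin{description}
\item[(DR) \textmd{\emph{Diagonal rigidity}}] Let $\alpha:\Z^2\to G$ be a
proper homomorphism into the diagonal subgroup, whose real eigenvalues are
positive and whose $p$-adic eigenvalues are powers of $p$. Let $\lambda$ be an
$\alpha$-invariant ergodic probability measure on $Y_\cS^4$ all of whose
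two-dimensional marginals equal $m\otimes m$. Then $\lambda=m^{\otimes4}$.
\item[(UR) \textmd{\emph{Unipotent rigidity}}] Let $\lambda$ be a probability
measure on $Y_\cS^4$ which is invariant and ergodic under a one-parameter
unipotent subgroup of $\SL_2(\Q_p)^4$, $p\in\cS$. Then $\lambda$ is carried by
a single orbit of its stabiliser in $G^4$.
\end{description}

For $n=(n_1,n_2)\in\Z^2$ write $b_n:=2^{n_1}3^{n_2}$.

\begin{prop}\label{prop:pid}
The following actions by right translation are pairwise determined.
\begin{enumerate}
\item The action of $\Z^2$ on $Y_{\{2,3\}}$ by the diagonally embedded
matrices $t(b_n)$.
\item The action of $\Z[1/p]$ on $Y_{\{p\}}$ by the elements $(1,u(-x))$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a probability measure on $Y_\cS^4$ \emph{good} if all its two-dimensional
marginals equal $m\otimes m$. If a good measure is invariant under an unbounded
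closed subgroup of $G$, then almost all its ergodic components are good,
because $m\otimes m$ is ergodic. Let $\lambda$ be good and invariant under the
action in question.

(1) Write $t(b_n)=\alpha(n)\kappa(n)$, where
\[
\alpha(n):=\bigl(t(b_n),t(2^{n_1}),t(3^{n_2})\bigr),\qquad
\kappa(n):=\bigl(1,t(3^{n_2}),t(2^{n_1})\bigr).
\]
Let $M_j$ be the compact group of diagonal elements of $K(6^j)$. There is an
integer $e_j\ge1$ with $\kappa(e_j\Z^2)\subset M_j$. The average $\lambda_j$ of
$\lambda$ over the diagonal action of $M_j$ is good. It is invariant under $M_j$
and under all $t(b_n)$, hence under $\alpha(e_j\Z^2)$. By (DR), applied to its
ergodic components, $\lambda_j=m^{\otimes4}$. Since $\lambda_j\to\lambda$ weakly,
$\lambda=m^{\otimes4}$.

(2) By continuity $\lambda$ is invariant under the diagonal action of
$u(\Q_p)$, and we may assume that it is ergodic. By (UR) it is carried by an
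orbit of its stabiliser $L\le G^4$. Let $L'\le G^2$ be the projection of $L$ to
two of the factors. This is a $\sigma$-compact group with an orbit of full
measure in $Y_{\{p\}}^2$. As $\Gamma$ is countable, $L'$ has positive Haar
measure and is therefore open. In particular it contains $\SL_2(\R)^2$.

The intersection $O$ of $L'$ with either factor $\SL_2(\Q_p)$ is an open
subgroup normalised by $u(\Q_p)$. Its normaliser contains $u(\Q_p)$ and the
conjugate of $u(\Q_p)$ by an element of $O$ which is not upper triangular.
These two groups generate $\SL_2(\Q_p)$. So $O$ is open and normal, and
$O=\SL_2(\Q_p)$. Thus $L'=G^2$.

Consequently, for $i\ne j$, the group $L$ has elements with arbitrary $i$-th
coordinate and trivial $j$-th coordinate. Fix $i$ and choose such elements
$l_1,l_2,l_3$ for the three values of $j$. Then $[[l_1,l_2],l_3]$ is trivial
outside the $i$-th coordinate. Since $G$ is perfect, these commutators generate
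the $i$-th factor. Hence $L=G^4$ and $\lambda=m^{\otimes4}$.
\end{proof}

\section{Application to continued fractions}\label{sec:cf}

From now on $N\to\infty$ along some sequence. Let $V(f)$ be the total variation
of a function $f$ on $\R/\Z$, and let $\|x\|$ be the distance from $x$ to $\Z$.
We work in either of the following two settings.

\begin{defn}
A uniformly bounded sequence of functions $f=f_N:\R/\Z\to\mathbb C$ is
\emph{slow} if
\begin{itemize}
\item[(P)] $V(f_N)=o(N)$, in the setting where $N$ runs through primes;
\item[(A)] $V(f_N)=O(N^\theta)$ for some $\theta<1$, in the setting where $N$
is arbitrary.
\end{itemize}
\end{defn}

Slow sequences are preserved by sums, products, complex conjugation and
substitutions $x\mapsto kx+\beta_N$ with a fixed integer $k\ne0$. Let
$\omega(N)$ be the number of prime factors of $N$. M\"obius inversion gives
\begin{equation}\label{eq:mean}
\E_Nf(a/N)-\int f=O\bigl(2^{\omega(N)}V(f)/\varphi(N)\bigr)=o(1)
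\end{equation}
for slow $f$.

\subsection{The two ends and the centre}

We begin by expressing the head, the tail and the centre through $a/N$,
$\bar a/N$ and $\Lambda_a$. The definition of $\head_R$ applies to every
$x\in[0,1)$.

\begin{lem}\label{lem:ends}
The function $\head_R$ is constant between consecutive Farey fractions of order
$2R$. For $R<N/2$, the reversal of $\tail_R(a/N)$ is $\head_R(\|\bar a/N\|)$.
\end{lem}

\begin{proof}
The word $\head_R(x)$ is determined by the cylinders of continuant at most $R$
which contain $x$. Their endpoints have denominators at most $2R$, and this gives
the first claim.

We have $[a_\ell,\dots,a_1]=q_{\ell-1}/N\le1/2$ and
$aq_{\ell-1}\equiv\pm1\bmod N$. So this fraction is $\|\bar a/N\|$. Continuants
are invariant under reversal. If $a_1=1$, the last two digits of the reversed
expansion have to be merged, but this affects only blocks of continuant at
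least $a>N/2$.
\end{proof}

Let $r_{-1}=N$, $r_0=a,\dots,r_{\ell-1}=1$, $r_\ell=0$ be the remainders in
Euclid's algorithm. Then $r_{k-2}$ is the continuant of $(a_k,\dots,a_\ell)$,
and
\begin{equation}\label{eq:domino}
\frac{r_k}{r_{k-1}}=[a_{k+1},\dots,a_\ell],\quad
\frac{q_{k-1}}{q_k}=[a_k,\dots,a_1],\quad q_kr_{k-1}+q_{k-1}r_k=N .
\end{equation}
Any two consecutive vectors $N^{-1/2}(q_k,(-1)^kr_k)$ form a basis of $\Lambda_a$.

\begin{lem}\label{lem:centre}
For every $\psi\in C_c(\Omega)$ there is $F\in C_c(\X)$ with $m(F)=\rho(\psi)$
such that $\psi(\cen(a/N))=F(\Lambda_a)$ for all but $2\sqrt N$ values of $a$.
\end{lem}

\begin{proof}
This is the classical coding of lattices by minimal vectors. To
$(\xi,\zeta,\tau)\in\Omega$ and $\sigma=\pm1$ we assign the unimodular lattice
with basis
\[
v'=(\zeta x,-\sigma y),\quad v=(x,\sigma\xi y),\qquad\text{where}\quad
x=e^\tau,\quad y=\frac1{x(1+\xi\zeta)} .
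\]
This map is injective. Indeed, $v'$ is the unique lattice vector with first
coordinate in $(0,1)$ whose second coordinate has the least absolute value.
Then $v$ is determined by the determinant and by $0<\xi<1$.

In terms of the matrix entries, Haar measure on $\SL_2(\R)$ is
$dg_{11}\,dg_{21}\,dg_{22}/|g_{21}|$, and it gives $\X$ the volume $\pi^2/6$.
On each of the two sheets it becomes $(1+\xi\zeta)^{-2}d\xi\,d\zeta\,d\tau$,
which has mass $\pi^2/12$. So we have a diffeomorphism onto an open set of full
measure. Define $F$ as $\psi$ on both sheets and as zero elsewhere.

By \eqref{eq:domino} the asserted identity holds whenever
$\cen(a/N)\in\Omega$. This can fail only if $k_0=\ell$ or $q_{k_0-1}=\sqrt N$.
The first case means $\|\bar a/N\|\le N^{-1/2}$. The second is impossible,
since $r_{k_0-1}$ would be a positive multiple of $\sqrt N$, whereas
$r_{k_0-1}\le N/q_{k_0}<\sqrt N$.
\end{proof}

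Next we turn to independence in pairs. For the two ends it is known.

\begin{description}
\item[(DI) \textmd{\emph{Decorrelation of inverses}}] For fixed integers
$Q\ge1$ and $r$, and for slow $f,g$, the covariance under $\Pb_N$ of
\[
f(a/N)\qquad\text{and}\qquad \1_{\{\bar a\equiv r\bmod Q\}}\,g(\bar a/N)
\]
tends to zero.
\end{description}

In setting (A) this is \cite[Theorem D]{KL}, whose proof uses Zhang's
flattening theorem \cite{Zh}. In setting (P) it follows from a theorem of
Shkredov \cite[Theorem 3]{Sh1}, which we use in the form quoted in
\cite[Section 2]{Sh2}. It provides $\kappa>0$ such that, for large $H$, primes
$N\ge N_0(H)$, sets $A,B\subset\Z/N\Z$ and sets $E\subset\{1,\dots,H\}^2$ with
$|E|\ge H^{3/2}$, the congruence
\[
(a+h)(b+h')\equiv-1\bmod N,\qquad a\in A,\quad b\in B,\quad(h,h')\in E,
\]
has $|E||A||B|/N+O(\sqrt{|A||B|}\,|E|^{1-\kappa})$ solutions. By decomposition
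into level sets the same holds for bounded weights in place of $A$ and $B$,
with error $O(N|E|^{1-\kappa})$. Let $E$ consist of the pairs of multiples of
$Q$. Such shifts change the two weights in (DI), regarded as functions of $a$
and of $b=-\bar a$, by $O(H(V(f)+V(g)+1)/N)$ in the mean. Letting first $N$ and
then $H$ tend to infinity gives (DI).

For an end and the centre we use closed horocycles. For $a\in\Z$ put
\[
x_a:=u(a/N)\,t(\sqrt N)=N^{-1/2}\begin{pmatrix}1&a\\0&N\end{pmatrix}.
\]
Then $\Lambda_a=\Z^2x_a$, $x_{a+h}=x_au(h)$ and $x_{a+N}=u(1)x_a$. Let
$\Gamma_1(Q)$ be the group of matrices in $\SL_2(\Z)$ which are congruent to
some $u(h)$ modulo $Q$, and let $\X_Q:=\Gamma_1(Q)\backslash\SL_2(\R)$. For
fixed $Q$ there are $c\in(0,1)$ and $d\ge1$ such that, uniformly in $n\in\Z$,
\begin{equation}\label{eq:horo}
\int_0^1\Theta\bigl(u(x)t(\sqrt N)\bigr)e^{-2\pi inx}\,dx
=\1_{\{n=0\}}m(\Theta)+O\bigl(N^{-c}\|\Theta\|_{C^d}\bigr)
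\end{equation}
for smooth $\Theta$ on $\X_Q$; see Venkatesh \cite[Section 3.2]{Ve}. Here
$\|\cdot\|_{C^d}$ is the supremum norm of the Lie derivatives of order at most
$d$. We may also assume that correlations of smooth functions under $u(h)$ are
$O((1+|h|)^{-c})$; see \cite[Section 9.1]{Ve}.

\begin{lem}\label{lem:pair}
Let $\Psi\in C_c(\X_Q)$ and let $f$ be slow. Let $r$ and $Q'\ge1$ be fixed
integers, where $Q'$ divides every $N$ under consideration. Then
\[
\E_N\Bigl[\1_{\{a\equiv r\bmod Q'\}}\,f(a/N)\bigl(\Psi(x_a)-m(\Psi)\bigr)\Bigr]
\longrightarrow0 .
\]
\end{lem}

\begin{proof}
We may assume that $\Psi$ is smooth and real. Put $\Psi_0:=\Psi-m(\Psi)$. Let
$w$ be the indicator function on $\Z/N\Z$ of the units congruent to $r$ modulo
$Q'$. It is the product of $\1_{\{a\equiv r\bmod Q'\}}$ and of the functions
$1-\1_{\{p\mid a\}}$ for $p\mid N$. Hence its normalised Fourier coefficients
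have absolute sum at most $2^{\omega(N)}$.

Since $u(x)t(\sqrt N)=t(\sqrt N)u(Nx)$, two integrations by parts improve the
error in \eqref{eq:horo} to $O(N^{-c}(N/n)^2\|\Theta\|_{C^{d+2}})$ for $|n|>N$.
Summing over $n\equiv j\bmod N$ gives
\[
\frac1N\sum_{a\bmod N}\Theta(x_a)e^{-2\pi ija/N}
=\1_{\{N\mid j\}}m(\Theta)+O\bigl(N^{-c}\|\Theta\|_{C^{d+2}}\bigr).
\]
We apply this to $\Theta(x)=\Psi_0(xu(h))\Psi_0(xu(h'))$ with $1\le h,h'\le H$.
This function has norm $O(H^{C})$ for a constant $C$. Expanding
$w(a+h)w(a+h')$ in its Fourier series and using the decay of correlations, we
get
\[
\frac1N\sum_{a\bmod N}\Bigl|\frac1H\sum_{h=1}^Hw(a+h)\Psi_0(x_{a+h})\Bigr|^2
\ll H^{-c}+4^{\omega(N)}H^CN^{-c}.
\]
Moreover $\sum_{a\bmod N}|f((a+h)/N)-f(a/N)|\le hV(f)$. Averaging over the
shifts $a\mapsto a+h$ and applying the Cauchy--Schwarz inequality, we find
that the expectation in the lemma is
\[
\ll\frac N{\varphi(N)}\Bigl(\frac{HV(f)}N+H^{-c/2}
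+2^{\omega(N)}H^{C/2}N^{-c/2}\Bigr).
\]
In setting (P) let $H\to\infty$ sufficiently slowly. In setting (A) take
$H=\lfloor\log N\rfloor$ and use $N/\varphi(N)\ll\log\log N$.
\end{proof}

To pass to the other end we use the following identity. If
$aa^*\equiv-1\bmod N$, then
\begin{equation}\label{eq:mirror}
x_a=\gamma_a\,x_{a^*}J,\qquad
\gamma_a:=\begin{pmatrix}-a&(1+aa^*)/N\\-N&a^*\end{pmatrix}\in\SL_2(\Z),\quad
J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}

The last lemma is needed only for the joint stable law. It says that the
fluctuations of the digit sum come from the two ends. The use of two cutoffs
follows \cite{KL}. Put $L:=\log N$.

\begin{lem}\label{lem:sum}
There are real functions $W_N$ on $[0,1)$ and a stable random variable
$\boldsymbol Z_1$ of index $1$ with the following properties, where $x$ stands
for either $a/N$ or $\|\bar a/N\|$.
\begin{enumerate}
\item $W_N(x)\Longrightarrow\boldsymbol Z_1$.
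\item For $0<\varepsilon<1/2$ there are real functions $W_{N,\varepsilon}$ of
the word $\head_{N^{1/2-\varepsilon}}$ such that, for every $\eta>0$,
\[
\lim_{\varepsilon\to0}\limsup_{N\to\infty}
\Pb_N\bigl(|W_N(x)-W_{N,\varepsilon}(x)|>\eta\bigr)=0 .
\]
\item $S(a/N)/L-\frac{12}{\pi^2}\log L-W_N(a/N)-W_N(\|\bar a/N\|)\to0$ in
probability.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s_R$ be the digit sum of $\head_R$. Put $\Delta:=\exp(L^{1/4})$,
$R_0:=\sqrt N/\Delta$, $R_\varepsilon:=N^{1/2-\varepsilon}$ and
\[
W_N:=s_{R_0}/L-\tfrac6{\pi^2}\log L .
\]

Suppose first that $x$ is uniform on $(0,1)$ or on $(0,1/2)$. Its distribution
then has a bounded density with respect to the Gauss measure, under which the
digits are stationary. Let $\chi:=\pi^2/(12\log2)$ and
$n(R):=\lfloor(\log R)/\chi\rfloor$. The variables
$(\log q_n-\chi n)/\sqrt n$ are tight (see \cite{IK}). So for
$R\in\{R_0,R_\varepsilon\}$ the length of $\head_R$ differs from $n(R)$ by at
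most $L^{2/3}$, with probability tending to one. By stationarity and
\eqref{eq:stable}, the digits in this range of indices have sum $o(L)$ in
probability. Hence $s_R=S_{n(R)}+o(L)$ in probability.

Since $n(R_0)=L/(2\chi)+O(L^{1/4})$, assertion (1) for such $x$ follows from
\eqref{eq:stable}. Let $k:=n(R_0)-n(R_\varepsilon)\sim\varepsilon L/\chi$ and
\[
W_{N,\varepsilon}:=(s_{R_\varepsilon}+k\log_2k)/L-\tfrac6{\pi^2}\log L .
\]
Under the Gauss measure, $W_N-W_{N,\varepsilon}$ converges in distribution to
$\varepsilon\boldsymbol Z_0/\chi$. This gives (2) for such $x$.

Both functions are constant between consecutive Farey fractions of order
$2R_0$, and these are at least $\Delta^2/(4N)$ apart. Every interval of length
$y\ge\Delta^2/4$ contains $(1+o(1))y\varphi(N)/N$ integers coprime to $N$.
To see this, sift by the prime factors $p\le L^2$ of $N$ using the fundamental
lemma \cite[Theorem 2.5]{HR}. The remaining prime factors remove $O(y/L+L)$
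integers and change the density by a factor $1+O(1/L)$. So the distribution of
$\head_{R_0}(x)$ for our two rational variables is within $o(1)$, in total
variation, of that for the two uniform variables. This proves (1) and (2).

For (3), note that $\head_{R_0}$ and $\tail_{R_0}$ are disjoint by
\eqref{eq:domino}, since $2R_0^2<N$. A digit $a_k$ belonging to neither
satisfies $q_k>R_0$ and $r_{k-2}>R_0$. By \eqref{eq:domino} the integers
$q=q_{k-1}$ and $r=r_{k-1}$ then satisfy
\[
1\le q,r\le\Delta\sqrt N,\qquad qr\le N/a_k,\qquad qa\equiv\pm r\bmod N .
\]
In particular there are only $O(\log\Delta)$ such digits.

Let $A:=L^{1/2}$. If $d=\gcd(q,N)$, the congruence forces $d\mid r$ and has at
most $2d$ solutions $a$. There are at most $N(1+\log(A\Delta^2))/(Ad^2)$ pairs
of positive multiples $q,r\le\Delta\sqrt N$ of $d$ with $qr\le N/A$. So the
probability that one of the remaining digits exceeds $A$ is
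\[
\ll\frac{N}{\varphi(N)}\,\frac{\log\Delta}{A}\sum_{d\mid N}\frac1d
\ll L^{-1/4}(\log L)^2 .
\]
Outside this event the remaining digits have sum $O(L^{3/4})$, and (3) follows.
\end{proof}

\subsection{Distributional limit laws for a fixed denominator}

We can now state and prove the main theorem.

\begin{thm}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item In either of the settings \textup{(P)} and \textup{(A)}, let $f,g$ be
slow and let $F$ be bounded and continuous on $\X$. Then
\begin{equation}\label{eq:main}
\frac1{\varphi(N)}\sum_{a\in\U_N}f_N\Bigl(\frac aN\Bigr)
g_N\Bigl(\frac{\bar a}N\Bigr)F(\Lambda_a)
=\int f_N\int g_N\int F\,dm+o(1).
\end{equation}
\item The threefold independence law holds.
\item The joint stable law holds.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $f$ and $g$ take values in the closed unit disc $\D$. For
(1) it suffices to show that every sequence of denominators has a subsequence
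along which \eqref{eq:main} holds. Every sequence has a subsequence falling
under one of the three cases below. In setting (P) only the first occurs.

\smallskip
\emph{Case 1: $N$ is coprime to $6$.} Let $Y:=Y_{\{2,3\}}$ and
\[
y_a:=\Gamma\bigl(x_a,u(a/N),u(a/N)\bigr)\in Y .
\]
This point depends only on $a/N$ modulo $\Z[1/6]$. Since $a/N$ is integral at
$2$ and $3$, we have $\pr y_a=\Lambda_a$. Conjugation by $t(b_n)\in\Gamma$
shows that
\[
y_a\,t(b_n)=y_{b_n^2a},\qquad n\in\Z^2,
\]
where $b_n^2a$ is computed modulo $N$.

We first claim that, for every slow $\phi$ and every $\Phi\in C_c(Y)$,
\begin{equation}\label{eq:pairs}
\E_N\bigl[\phi(a/N)(\Phi(y_a)-m(\Phi))\bigr]\to0,\quad
\E_N\bigl[\phi(\bar a/N)(\Phi(y_a)-m(\Phi))\bigr]\to0 .
\end{equation}
We may assume that $\Phi$ is $K(Q)$-invariant for a power $Q$ of $6$. It then
corresponds to a function $\Phi_\infty$ on $\Gamma(Q)\backslash\SL_2(\R)$, and
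$\Phi(y_a)=\Phi_\infty(x_a)$ whenever the integer $a$ is divisible by $Q$. The
function $\Psi(x):=\Phi_\infty\bigl(t(\sqrt Q)^{-1}x\,t(\sqrt Q)\bigr)$ belongs
to $C_c(\X_{Q^2})$, has mean $m(\Phi)$, and satisfies
$\Psi(x_a)=\Phi(y_{Qa})$. So the first limit follows from
Lemma \ref{lem:pair} after the substitution $a\mapsto Qa$.

For the second limit choose both $a$ and $a^*$ in \eqref{eq:mirror} divisible
by $Q$. Then $\gamma_a\bmod Q$ depends only on $N\bmod Q$. As $\Gamma(Q)$ is
normal in $\SL_2(\Z)$, it follows that $\Phi(y_a)=\Phi'(y_{-\bar a})$, where
$\Phi'$ is one of finitely many functions in $C_c(Y)$ with mean $m(\Phi)$. So
the second limit follows from the first.

Now let $\nu_N$ be the distribution under $\Pb_N$ of
\[
\Bigl(y_a,\ \bigl(f(b_n^2a/N)\bigr)_{n\in\Z^2},\
\bigl(g(\overline{b_n^2a}/N)\bigr)_{n\in\Z^2}\Bigr)
\in Y\times\D^{\Z^2}\times\D^{\Z^2}.
\]
The group $\Z^2$ acts continuously on this space, by $t(b_n)$ on $Y$ and by
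shifts on the other two factors. The measure $\nu_N$ is invariant, because
multiplication by $b_n^2$ permutes $\U_N$. By \eqref{eq:pairs} with $\phi=1$,
its first marginal tends to $m$. So the sequence $(\nu_N)$ is tight. Let $\nu$
be any limit point. It is an invariant probability measure with first marginal
$m$.

We check that $\nu$ is pairwise independent. By the Stone--Weierstrass theorem
it is enough to test with $\Phi\in C_c(Y)$ on the first factor, and with
monomials $P_1,P_2$ in finitely many coordinates and their conjugates on the
other two. By invariance we may translate the test functions simultaneously by
any element of $\Z^2$.
\begin{itemize}
\item For $\Phi$ and $P_1$, arrange that all indices satisfy $n_1,n_2\ge0$. Then
$P_1$ is a slow function of $a/N$, and \eqref{eq:pairs} applies.
\item For $\Phi$ and $P_2$, arrange that all indices satisfy $n_1,n_2\le0$. Since
$\overline{b_n^2a}\equiv b_{-n}^2\bar a$, the monomial $P_2$ is a slow function
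of $\bar a/N$, and \eqref{eq:pairs} applies.
\item For $P_1$ and $P_2$, arrange that all indices satisfy $n_1,n_2\ge0$. Let
$Q$ be a common multiple of the integers $k=b_n^2$ which occur. We have
$\overline{ka}/N=(\bar a/N+i)/k$, where $0\le i<k$ is determined by
$\bar a+iN\equiv0\bmod k$. So on each class of $\bar a$ modulo $Q$ the monomial
$P_2$ is a slow function of $\bar a/N$, and (DI) applies.
\end{itemize}

By Propositions \ref{prop:pid}(1) and \ref{prop:three}, $\nu$ is the product of
its marginals. This holds for every limit point. In view of \eqref{eq:mean} we
obtain, for every fixed $n$ and every bounded continuous $\Phi$,
\begin{equation}\label{eq:strong}
\E_N\bigl[f(a/N)\,g(\overline{b_n^2a}/N)\,\Phi(y_a)\bigr]
=m(\Phi)\int f\int g+o(1).
\end{equation}
The choice $n=0$ and $\Phi=F\circ\pr$ gives \eqref{eq:main}.

\smallskip
\emph{Case 2: $N=DM$, where $D=b_n$ is a fixed integer and $M$ is coprime to
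$6$.} Write $a\equiv Da'+Mr\bmod N$, where $a'$ runs through the units modulo
$M$ and $r$ through the units modulo $D$. Fix $r$. Modulo $1$ we have
\[
\frac aN\equiv\frac{a'}M+\frac rD,\qquad
\frac{\bar a}N\equiv\frac{\overline{D^2a'}}M+\frac{r'}D,
\]
where the inverse on the right is taken modulo $M$ and $r'$ does not depend on
$a'$. Let $x_{a'}$ and $y_{a'}$ be formed with the modulus $M$. Then
$\Lambda_a=\Z^2u(r/D)\,x_{a'}\,t(\sqrt D)$. Since $u(r/D)\in\Gamma$ and $a'/M$
is integral at $2$ and $3$, this means that
\[
\Lambda_a=\pr\Bigl(y_{a'}\cdot\bigl(t(\sqrt D),u(-r/D),u(-r/D)\bigr)\Bigr).
\]
So $F(\Lambda_a)=\Phi_r(y_{a'})$ for a fixed bounded continuous $\Phi_r$ with
mean $m(F)$. Apply \eqref{eq:strong} with the modulus $M$ to $f(\cdot+r/D)$,
$g(\cdot+r'/D)$ and $\Phi_r$. Averaging over $r$ gives \eqref{eq:main}.

\smallskip
\emph{Case 3: for $p=2$ or $p=3$, the exponent of $p$ in $N$ tends to
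infinity.} Let $Y:=Y_{\{p\}}$. Let $s$ be uniform on $\Z_p$ and independent of
$a$, and put $y:=\Gamma(x_a,u(s))$. Then $\pr y=\Lambda_a$, and the conditional
distribution of $y$ given $a$ depends only on $a$ modulo $N$.

Let $\Xi_N$ be the group of all $j/p^k$ with $j\in\Z$, $k\ge0$ and
$p^{2k}\mid N$. Every element of $\Z[1/p]$ lies in $\Xi_N$ for large $N$. For
$\beta\in\Xi_N$ we have $(\beta N)^2\equiv0\bmod N$. So $a\mapsto a+\beta N$
permutes the units modulo $N$, and
\begin{equation}\label{eq:shift}
\overline{a+\beta N}\equiv\bar a-\beta N\bar a^2\bmod N,\qquad
y\cdot(1,u(-\beta))=\Gamma\bigl(x_{a+\beta N},u(s)\bigr).
\end{equation}
Let $\nu_N$ be the distribution of
\[
\Bigl(y,\ \bigl(f(a/N+\beta)\bigr)_\beta,\
\bigl(g(\overline{a+\beta N}/N)\bigr)_\beta\Bigr)
\in Y\times\D^{\Z[1/p]}\times\D^{\Z[1/p]},
\]
where the coordinates with $\beta\notin\Xi_N$ are set equal to zero. This
measure is invariant under $\Xi_N$, acting by $(1,u(-\beta))$ and by shifts.

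Let $P_1,P_2$ be monomials as before, and let $\Phi\in C_c(Y)$ be
$K(Q)$-invariant for a power $Q$ of $p$. The monomial $P_1$ is a slow function
of $a/N$. By \eqref{eq:shift}, after enlarging $Q$, the monomial $P_2$ is a
slow function of $\bar a/N$ on each class of $\bar a$ modulo $Q$. So $P_1$ and
$P_2$ decorrelate by (DI).

The conditional expectation of $\Phi(y)$ given $a$ is $\Psi(x_a)$, where
\[
\Psi(x):=\int_{\Z_p}\Phi\bigl(\Gamma(x,u(s))\bigr)\,ds .
\]
This function belongs to $C_c(\X_Q)$ and has mean $m(\Phi)$. By
Lemma \ref{lem:pair}, the distribution of $y$ tends to $m$, and $\Phi$ and
$P_1$ decorrelate.

For large $N$ we have $Q\mid N$. Then $\gamma_a$ in \eqref{eq:mirror} is upper
triangular modulo $Q$. It therefore normalises $\Gamma_1(Q)$, and its coset
depends only on the class $r$ of $a^*=-\bar a$ modulo $Q$. Hence
$\Psi(x_a)=\Psi_r(x_{a^*})$ with fixed functions $\Psi_r\in C_c(\X_Q)$ of mean
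$m(\Phi)$. Lemma \ref{lem:pair}, applied to $a^*$ with $Q'=Q$, shows that
$\Phi$ and $P_2$ decorrelate.

Thus $(\nu_N)$ is tight, and every limit point is $\Z[1/p]$-invariant, pairwise
independent, and has first marginal $m$. By Propositions \ref{prop:pid}(2) and
\ref{prop:three} it is a product measure. This gives \eqref{eq:main} and
completes the proof of (1).

\smallskip
For (2), let $f(x)$ be the indicator of $\head_R(x)\in\mathcal A$, and let
$g(x)$ be the indicator of the event that the reversal of $\head_R(\|x\|)$ lies
in $\mathcal B$. By Lemma \ref{lem:ends} both have variation $O(R^2+1)$, so
they are slow for every choice of $\mathcal A=\mathcal A_N$ and
$\mathcal B=\mathcal B_N$. By (1), \eqref{eq:mean} and Lemmas \ref{lem:ends}
and \ref{lem:centre}, the law holds with any $\psi\in C_c(\Omega)$ in place of
$\1_C$. It holds uniformly in $\mathcal A$ and $\mathcal B$, because these
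sequences were arbitrary. Since $\rho(\partial C)=0$, we can approximate $\1_C$
and $\1_{\Omega\setminus C}$ from below by such functions, with errors of
arbitrarily small $\rho$-integral. As $\rho$ is a probability measure, (2)
follows.

\smallskip
For (3), fix $\upsilon\in\R$ and apply (1) in setting (A) to
\[
f(x)=\exp\bigl(i\upsilon W_{N,\varepsilon}(x)\bigr),\qquad g(x)=f(\|x\|).
\]
These functions have variation $O(N^{1-2\varepsilon})$. Let $N\to\infty$ and
then $\varepsilon\to0$. By \eqref{eq:mean} and Lemma \ref{lem:sum},
\[
\E_N\Bigl[\exp\Bigl(i\upsilon\Bigl(\frac{S(a/N)}L-\frac{12}{\pi^2}\log L\Bigr)
\Bigr)F(\Lambda_a)\Bigr]\longrightarrow
\bigl(\E\,e^{i\upsilon\boldsymbol Z_1}\bigr)^2\,m(F).
\]
This is the joint stable law, with $\boldsymbol Z$ the sum of two independent
copies of $\boldsymbol Z_1$.
\end{proof}

\begin{rem}\label{rem:sharp}
In setting (P) the condition $V(f)=o(N)$ cannot be replaced by
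$V(f)\le\delta N$ for any $\delta>0$. Take a real $F\in C_c(\X)$ with
$m(F)=0$ and $\sup|F|=1$. For fixed $H$ put $g=1$ and
\[
f(x):=H^{-2}\sum_{h,h'=1}^HF\bigl(x_{\lfloor Nx\rfloor+h-h'}\bigr).
\]
Then $V(f)\le2N/H$. By Lemma \ref{lem:pair} the left side of \eqref{eq:main}
tends to $\|H^{-1}\sum_{h=1}^HF(\cdot\,u(h))\|_{L^2(m)}^2$. This is positive,
since otherwise $F$ would be invariant under the ergodic transformation $u(H)$.
The main term on the right side of \eqref{eq:main} is zero.
\end{rem}

\begin{example}
The theorem also applies to statistics which are sensitive to a single digit,
such as the fluctuation $n-X_n$ of \cite{KS}. Let $n=n_N\to\infty$ with
$n\le\log N$. Since there are $2^n$ words with digit sum at most $n$, every
bounded function of $X_n$ has variation $O(2^n)=O(N^{\log2})$. By
\cite[Theorem 3.4]{KS} the uniform law holds for the uniform distributions on
$(0,1)$ and on $(0,1/2)$. So Theorem \ref{thm:main}(1) gives
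\[
\biggl(\frac{\log(n-X_n(a/N))}{\log n},\ \Lambda_a,\
\frac{\log(n-X_n(\|\bar a/N\|))}{\log n}\biggr)
\Longrightarrow(\boldsymbol U,\boldsymbol\Lambda,\boldsymbol U').
\]
Here $\boldsymbol U$ and $\boldsymbol U'$ are uniform on $[0,1]$, and the three
variables are independent. The first and third entries are the fluctuations of
the digit sums read from the two ends of $a/N$.
\end{example}

\end{document}
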